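\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\title[Periodic Hankel Determinants]{All Periodic Hankel Determinants for Generalized Motzkin Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05A15; Secondary 11C20, 11G30}
\keywords{Hankel determinants, lattice paths, continued fractions, torsion points}

\begin{document}

\begin{abstract}
Consider the lattice paths with steps $(1,1)$, $(1,-1)$ and $(\ell,0)$ that stay weakly above the horizontal axis, the last step having weight $t$. Their generating function satisfies $F=1+tx^\ell F+x^2F^2$. Sulanke and Xin found that its Hankel determinants have period 14 when $\ell=3$ and $t=1$. We decide periodicity for every length and every complex weight. For $\ell\ge3$ and $t\neq0$ the determinants are periodic when $(\ell,t)$ is $(3,1)$, $(3,-1)$, $(4,-1)$ or $(4,-2)$, with periods $14$, $14$, $10$ and $8$. In every other case they take infinitely many values.
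\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $\ell$ and a complex number $t$. Our paths are built from the steps $U=(1,1)$, $D=(1,-1)$ and $H=(\ell,0)$, and a path with $k$ horizontal steps has weight $t^k$. Write $f(n,t,\ell)$ for the total weight of the paths from $(0,0)$ to $(n,0)$ that stay weakly above the $x$-axis. Here are three such sequences, starting at $n=0$:
\begin{itemize}
\item[-] $f(n,1,3)=1,0,1,1,2,3,6,10,20,36,72,\ldots$
\item[-] $f(n,1,4)=1,0,1,0,3,0,8,0,25,0,83,\ldots$
\item[-] $f(n,-1,4)=1,0,1,0,1,0,2,0,5,0,13,\ldots$
\end{itemize}
The series $F(x)=\sum_n f(n,t,\ell)x^n$ is determined by
$$F(x)=1+tx^\ell F(x)+x^2F(x)^2 .$$
Let $H_n=(f(i+j-2,t,\ell))_{1\le i,j\le n}$ and $h_n=\det(H_n)$, with $h_0=1$. For $\ell=4$, for example, $h_1=h_2=1$, $h_3=1+t$ and $h_4=(1+t)(1-t-t^2)$.

Sulanke and Xin \cite{SX} give $h_n=1$ when $\ell=1$ or $t=0$, and $h_n=(1+t)^{\lfloor n^2/4\rfloor}$ when $\ell=2$. For $\ell=3$ and $t=1$ they prove that $(h_n)_{n\ge1}$ repeats the block
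$$(1,1,0,0,-1,-1,-1,-1,-1,0,0,1,1,1).$$
The substitution $x\mapsto-x$ gives the same determinants for $t=-1$. We determine all remaining periodic cases in the next two propositions, of which the second is the main result.

\begin{proposition}\label{periods}
Let $\ell=4$. For $t=-1$ the sequence $(h_n)_{n\ge1}$ repeats the block $(1,1,0,0,-1,0,0,1,1,1)$. For $t=-2$ it repeats the block $(1,1,-1,1,-1,1,1,1)$.
\end{proposition}

\begin{proposition}\label{main}
For $\ell\ge3$ and complex $t\ne0$, the following are equivalent:
\begin{enumerate}
\item[(i)] the sequence $(h_n)$ is periodic;
\item[(ii)] it takes only finitely many values;
\item[(iii)] $(\ell,t)$ is one of $(3,1)$, $(3,-1)$, $(4,-1)$, $(4,-2)$.
\end{enumerate}
\end{proposition}

In particular, the determinants for the unweighted paths are unbounded for every $\ell\ge4$.

Section \ref{sec:periods} obtains Proposition \ref{periods} by a routine use of the transformation of \cite{SX}, which goes back to Gessel and Xin \cite{GX}. Wang, Xin and Zhai \cite{WXZ} applied that transformation to a larger family of step sets. They found four classes with closed formulas and remarked, from computer experiments, that there seem to be no others. Wang and Zhang \cite{WZ} have since allowed two horizontal steps. Han \cite{Han} proved that the Hankel continued fraction of a quadratic series over a finite field is always ultimately periodic. We know of no earlier classification of the periodic weights for any $\ell\ge3$.

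In Section \ref{sec:curve} we deduce from (ii) that a certain divisor on a hyperelliptic curve has finite order. The link between such divisors and periodic continued fractions is classical; see Adams and Razar \cite{AR} and, for Hankel determinants, Zannier \cite{Zannier} and Hone \cite{Hone}. Masser and Zannier \cite{MZ} proved finiteness theorems for the torsion parameters in families of genus two. Here the genus is unbounded and we need the exact list.

Section \ref{sec:five} excludes all $\ell\ge5$ by an inequality in the spirit of the area theorem and Riemann's bilinear relations. Section \ref{sec:four} treats $\ell=4$ with elliptic divisibility sequences \cite{Ward} and $2$-adic doubling, a tool used by Stoll \cite{Stoll} for the Legendre family. Section \ref{sec:three} treats $\ell=3$. Its separation into ramified and unramified points, and its Frobenius lift modulo $p^2$, are modelled on work of Coleman \cite{Coleman}, Buium \cite{Buium} and Poonen \cite{Poonen} on torsion points of a fixed curve.

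\section{Periodicities ten and eight}\label{sec:periods}

From now on $\ell\ge3$, $m=\ell-1$ and $t\ne0$. With $z=1/x$ and $w=xF(x)$, the functional equation reads
\begin{equation}\label{curve}
w+w^{-1}=R(z),\qquad R(z)=z-tz^{-m}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{periods}]
For $u=\sum_{n\ge0}u_nz^{-n-1}$, let $h_n(u)$ be the Hankel determinants of $(u_n)$. Suppose $u=b/(a(z)-\tilde u)$, where $b$ is constant, $a$ is monic of degree $d$, and $\tilde u=O(1/z)$. By \cite[Propositions 4.1 and 4.2]{SX},
$$h_n(u)=0\quad(0<n<d),\qquad h_n(u)=(-1)^{d(d-1)/2}b^nh_{n-d}(\tilde u)\quad(n\ge d).$$

Composing the maps $u\mapsto1/(a-u)$ for $a=z,z,z^3-2z,z^3-2z,z,z$ gives $u\mapsto(K_5-K_4u)/(K_6-K_5u)$, where
$$K_5=z^5(z^2-2)(z^2-3),\qquad K_4+K_6=(z+z^{-3})K_5 .$$
For $t=-1$ this map fixes $w$. Hence $h_n=h_{n-10}$, and the rule gives the stated block. For $t=-2$, equation \eqref{curve} is equivalent to
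$$w=1/(z-1/(z+1/(z-1/(z-w)))).$$
Hence $h_1=h_2=1$, $h_3=-1$ and $h_n=(-1)^nh_{n-4}$.
\end{proof}

It remains to prove that (ii) implies (iii).

\section{Passing from determinants to a curve}\label{sec:curve}

With $y=z^m(w^{-1}-w)$, equation \eqref{curve} defines the curve
$$C:\quad y^2=\Delta(z)=(z^\ell-t)^2-4z^{2m}.$$
Put $t_*=2^\ell m^m/\ell^\ell$, a rational number that is not an integer. The finite critical values of $R$ have modulus $2(|t|/t_*)^{1/\ell}$, and $\Delta$ can have a multiple root only if $t=\pm t_*$. Otherwise $C$ has genus $m$.

A bar denotes the involution $w\mapsto1/w$. Over $z=\infty$ and $z=0$ lie points $\infty_\pm$ and $0_\pm$, the plus sign marking the zeros of $w$. With $\delta=\infty_+-\infty_-$ and $\delta_0=0_+-0_-$,
\begin{equation}\label{divw}
\operatorname{div}w=\delta+m\delta_0 .
\end{equation}

Call $t$ \emph{special} if it is a nonzero algebraic integer and, for some $N\ge1$, there is a function $\varphi$ on $C$ with
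\begin{equation}\label{special}
\operatorname{div}\varphi=N\delta,\qquad\varphi\bar\varphi=1,\qquad\varphi=z^{-N}(1+O(1/z))\ \text{ at }\infty_+ .
\end{equation}
We may replace $\varphi$ by any positive power. Every Galois conjugate of a special weight is special.

\begin{lemma}\label{finite}
If $(h_n)$ takes finitely many values, then $t$ is special.
\end{lemma}

\begin{proof}
Let $\mu$ be the semicircle law on $[-2,2]$, whose Hankel determinants are all $1$. Then $w=\int d\mu(a)/(R(z)-a)$. For large $|t|$, partial fractions give
$$f(n,t,\ell)=\sum_{i=1}^\ell\int z_i(a)^nz_i'(a)\,d\mu(a),$$
where the $z_i(a)$ are the roots of $R(z)=a$. As $t\to\infty$ we have $z_i=\alpha_i+a/\ell+o(1)$ and $z_i'\to1/\ell$, where $\alpha_i^\ell=t$. In Heine's integral for $h_{k\ell}$, the dominant terms place $k$ variables near each $\alpha_i$. Thus
$$h_{k\ell}\sim\ell^{-\ell k^2}\prod_{i<j}(\alpha_i-\alpha_j)^{2k^2}=\pm t^{mk^2}.$$
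So the polynomials $h_{k\ell}\in\mathbb Z[t]$ have distinct degrees and leading coefficients $\pm1$. Two of them agree at our weight, which is therefore an algebraic integer. In particular $\Delta$ is squarefree.

Next, $h_n=0$ exactly when $Aw-B=O(z^{-n-1})$ at $\infty_+$ for some polynomials $A\ne0$ and $B$ with $\deg A<n$. The functions $Aw-B$ are those whose only finite pole is at $0_-$, of order at most $m$. If such a function vanishes at $\infty_+$, its pole at $\infty_-$ has order $\deg A+1$. Hence $h_n=0$ exactly when the class of
$$d_n=m\,0_--\infty_+-n\delta$$
lies on the theta divisor in $\operatorname{Pic}^{m-1}(C)$. The same holds modulo any prime not dividing $2t\operatorname{disc}\Delta$.

There is therefore a finite set $S$ of primes such that the classes $d_n$ with $h_n\ne0$ are $S$-integral with respect to the theta divisor. Faltings \cite[Corollary 6.2]{Faltings} proved that the complement of an ample divisor in an abelian variety over a number field has finitely many $S$-integral points. Since $F$ is irrational, infinitely many $h_n$ are nonzero. So two of these classes coincide, and $\delta$ has finite order $N$.

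Choose $\varphi$ with divisor $N\delta$ and $\varphi\bar\varphi=1$, say $\varphi\sim cz^{-N}$ at $\infty_+$. For $n=kN$ we have $d_n\sim d_0$, so $h_n\ne0$. Moreover $c^k\varphi^kw=Aw-B$ with $A$ monic of degree $n$, and this function begins with $c^{2k}z^{-n-1}$ at $\infty_+$. Cramer's rule gives $h_{n+1}/h_n=c^{2k}$. Thus $c$ is a root of unity, and a power of $\varphi$ satisfies \eqref{special}.
\end{proof}

Below, $v$ is a valuation above a prime $p$, normalized by $v(p)=1$.

\begin{lemma}\label{order}
Let $t$ be special.
\begin{enumerate}
\item[(a)] All prime ideals dividing $t$ lie above a single rational prime.
\item[(b)] If $\ell=3$ and $t^2-1$ is not a unit, then $7$ divides the order of $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the model $Y^2-(z^\ell-t)Y+z^{2m}=0$, where $Y=z^mw$, completed at infinity in the usual way. Its fibres are geometrically integral, and smooth at $\infty_\pm$. Reduction of divisor classes is injective on torsion of order prime to $p$.

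(a) If $v(t)>0$, then $w^2=zw-1$ on the reduction. For $p^k\ge m$, the function $w^{2p^k}=z^{p^k}w^{p^k}-1$ and its conjugate are polynomials in $z$ and $Y$. So $2p^k$ kills the reduction of $\delta$, and the order of $\delta$ divides twice a power of $p$. This order is at least $\ell\ge3$, so it determines $p$.

(b) For $t=1$ we have
$$(z^7-2z^6-4z^5+7z^4+4z^3-4z^2-2)^2-z^2(z-2)^2(z^2-2)^2\Delta=4 .$$
Hence $7\delta\sim0$ for $t=1$, and by symmetry for $t=-1$. If $v(t^2-1)>0$, the reduction of $\delta$ is therefore killed by $7$. It is nonzero because the fibre has positive arithmetic genus.
\end{proof}

\begin{lemma}\label{series}
Let $t$ be special and $v(t)>0$. For $0\le i\le m$ the $p$-adic series
$$\nu_i=\sum_n\frac{\Gamma((n\ell+i)/2)^2}{n!\,(nm+i-1)!}(-t)^n$$
vanishes. Here $n\ge0$ runs over the integers for which $n\ell+i$ is even and positive.
\end{lemma}

\begin{proof}
Assume $4\mid N$. In $\varphi w=Aw-B$, the monic polynomial $A$ solves a linear system of determinant $h_N\equiv1\pmod t$. So $A$ and $B$ are $v$-integral and congruent modulo $t$ to their counterparts for $t=0$. Thus $\varphi\equiv w^N\pmod t$.

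Work with expressions $a+bw$, where $a,b$ are Laurent series converging on a $p$-adic circle $|z|=r$ with $r<1$ close to $1$, and write $[a+bw]=b$. The elements $w^4=(1-Rw)^2$ and $g=\varphi w^{-N}$ are at distance less than $1$ from $1$. Hence
$$[\log\varphi]-[\log g]=\tfrac N2[\log(1-Rw)].$$
Since $\varphi$ is a polynomial in $z$ and $z^mw$, only powers $z^j$ with $j\ge m$ occur in $[\log\varphi]$. Since $g(\infty_\pm)=1$ and $[u]=(u-\bar u)/(w-w^{-1})$, only powers with $j\le-2$ occur in $[\log g]$. Finally, as formal series in $R$,
$$[\log(1-Rw)]=-\int_0^1\frac{R\,d\lambda}{1-\lambda(1-\lambda)R^2}=-\sum_{k\ge0}\frac{k!^2}{(2k+1)!}R^{2k+1}.$$
The coefficient of $z^{i-1}$ here is $-\nu_i$.
\end{proof}

In Legendre's formula for the valuation of a coefficient of $\nu_i$, each power of $p$ contributes at least $-1$. Thus
\begin{equation}\label{legendre}
v\left(\frac{\Gamma((n\ell+i)/2)^2}{n!\,(nm+i-1)!}\right)\ge-\lfloor\log_p(nm+i-1)\rfloor .
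\end{equation}

\section{Employing an area inequality for $\ell\ge5$}\label{sec:five}

Let $\ell\ge5$. Put $\varepsilon=1$ for even $\ell$ and $\varepsilon=2$ for odd $\ell$, and let $M=\varepsilon m$. Lemmas \ref{small} and \ref{large} together show that there is no special weight.

\begin{lemma}\label{small}
A special weight has a complex conjugate root $t$ of its minimal polynomial with $|t|^\varepsilon\le t_*^\varepsilon/3$.
\end{lemma}

\begin{proof}
Put $\tau=(-t)^\varepsilon$. By Lemma \ref{order}(a) and the product formula, it suffices to prove $p^{\gamma}\le t_*^\varepsilon/3$ whenever $\gamma=v(\tau)>0$. For $\ell=5,6,7,8$, the number $t_*^\varepsilon/3$ exceeds $2.29$, $1.428$, $17$, $4.18$ respectively.

With $L=\varepsilon\ell/2$, the equations $\nu_2=\nu_4=0$ say that $\sum a_r\tau^r=\sum b_r\tau^r=0$, where
$$a_r=\frac{(Lr)!^2}{(\varepsilon r)!\,(Mr+1)!},\qquad b_r=\frac{6\,(Lr+1)!^2}{(\varepsilon r)!\,(Mr+3)!},\qquad a_0=b_0=1 .$$
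By \eqref{legendre}, $p^\gamma\le\max_r(Mr+1)^{1/r}=M+1$. As $t_*>2^\ell/(e\ell)$, this settles $\ell=7$ and $\ell\ge9$.

For $\ell=8$ we have $a_1=1/70$ and $b_1=1/42$. Use the first series if $p=2$. If $p$ is odd, use $\sum(5a_r-3b_r)\tau^r$, which has no linear term. In both cases $p^\gamma\le\sqrt{17}<4.18$.

\medskip
{\bf Case 1:} $\ell\in\{5,6\}$ and $p\ge7$. The first nonunit coefficients of the two series have indices $\lceil(p-1)/M\rceil$ and $\lceil(p-3)/M\rceil$, and both have valuation $-1$. By \eqref{legendre}, every later side of either Newton polygon gives
$$\gamma\le M/(p^2-p-M+1).$$
Then $p^\gamma\le7^{8/35}$ for $\ell=5$ and $p^\gamma\le7^{5/38}$ for $\ell=6$, which suffices.

Otherwise the two indices have a common value $r=1/\gamma$, and $a_r\tau^r$ and $b_r\tau^r$ both reduce to $-1$. Thus
$$M(r-1)+3<p\le Mr+1,\qquad 6(Lr+1)^2\equiv(Mr+2)(Mr+3)\pmod p .$$
For $\ell=5$ this says $p\mid43r+10$ with $p=8r+1$, $8r-1$ or $8r-3$. Then $p$ divides $37$, $123$ or $209$ respectively. For $\ell=6$ it says $p\mid29r+11$ with $p=5r+1$ or $5r-1$. Then $p$ divides $26$ or $84$ respectively. None of these numbers has a prime factor in the required residue class.

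\medskip
{\bf Case 2:} $\ell=5$ and $p\le5$. Here $b_1=3/77$, $b_2=55/16796$ and $b_3=112/334305$. Using \eqref{legendre} for $r\ge4$, we find $p^{-v(b_r)}\le2.29^r$ for all $r$. So $p^\gamma\le2.29$.

\medskip
{\bf Case 3:} $\ell=6$ and $p\le5$. We use \eqref{legendre} for all coefficients not listed.

For $p=2$, the valuations of $a_1,\dots,a_4$ are $-2,-1,-2,-1$. So $v(a_r)\ge-2-(r-1)/2$, and either $\gamma\le1/2$ or $\gamma=2$. The latter is impossible, since $b_1=3/35$ and $v(b_r)>-2r$ for all $r\ge1$.

For $p=3$, the valuations of $b_1,\dots,b_6$ are $1,0,0,1,-1,0$. So $\gamma\le2/7$.

For $p=5$, we have $v(a_1)=v(a_5)=-1$. So $v(a_r)\ge-1-(r-1)/5$, and either $\gamma\le1/5$ or $\gamma=1$. The latter is impossible, since the first term of $\nu_0=\tau/6+5\tau^2/252+\cdots$ would dominate.

The numbers $2^{1/2}$, $3^{2/7}$ and $5^{1/5}$ are all less than $1.428$.
\end{proof}

Now let $|t|<t_*$ and $\beta^m=-t$. Define
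$$E_k=\frac{\Gamma(\frac{k\ell}{2m})^2}{\Gamma(1+\frac km)\,(k-1)!},\qquad E'_k=\frac{\Gamma(\frac{k\ell}{2m}+\frac12)^2}{\Gamma(1+\frac km)\,k!},$$
and, with congruences taken modulo $M$,
$$S_j=\sum_{k\ge1,\ k\equiv j}E_k\beta^k+c\sum_{k\ge0,\ k+m\equiv j}E'_k\beta^k .$$
For even $\ell$ take $c=0$. For odd $\ell$ suppose that $c$ is chosen so that $S_m=0$.

\begin{lemma}\label{area}
If moreover $t$ is special, then
$$-\sum_{0<j<M,\ j\ne m}\tan\Big(\frac{\pi j\ell}{2m}\Big)|S_j|^2\le4\pi m\Re S_0 .$$
\end{lemma}

\begin{proof}
Put $\chi=1+c/z$ and $\eta=\chi\,dz/\sqrt{4-R^2}$. Let $\mathcal A(\rho)$ be the area integral of $|\eta/dz|^2$ over $|z|<\rho$.

On $C$, the form $\chi z^mdz/y=\pm i\eta$ differs from $-d\varphi/(N\varphi)$ by a holomorphic form. The trace of a holomorphic form under $\varphi:C\to\mathbb P^1$ is zero. So the two summands are orthogonal over $\rho^{-N}<|\varphi|<\rho^N$, where $d\varphi/(N\varphi)$ has area $4\pi\log\rho$. By \eqref{special}, this region is the double cover of $|z|<\rho$, up to an area $o(1)$. Therefore
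\begin{equation}\label{lower}
\mathcal A(\rho)\ge2\pi\log\rho+o(1).
\end{equation}

We now evaluate $\mathcal A(\rho)$. Over $|a|\ge2$ the equation $R(z)=a$ has one root $z_\infty(a)\sim a$ and an $m$-valued root $z_0(a)\sim\beta a^{-1/m}$. Lagrange inversion of $z=\beta(a-z)^{-1/m}$ gives, for $d=0,1$,
$$z_0^{-d}z_0'=-\frac1m\sum_{k\ge1-d}\frac{\Gamma(k\ell/m+d)}{\Gamma(1+k/m)\,\Gamma(k+d)}\,\beta^ka^{-k\ell/m-d}.$$
Since $\int_2^\infty r^{-\sigma}(r^2-4)^{-1/2}dr=\Gamma(\sigma/2)^2/(4\Gamma(\sigma))$, we obtain
$$A_n:=-\int_2^\infty(\chi z_0')(re^{\pi in})\frac{dr}{\sqrt{r^2-4}}=\frac1{4m}\sum_{j\bmod M}S_je^{-\pi inj\ell/m}.$$
By the choice of $c$, the sum of the $A_n$ over the even $n$ in $[0,2m)$ is $S_0/4$, and so is the sum over the odd $n$.

Slit the $z$-plane along the preimages of $[2,\infty)$ and $(-\infty,-2]$. There are $2m$ slits meeting at $0$ and two running to $\infty$. The remaining domain is doubly connected, and $\eta$ is single valued on it; take the square root with positive real part. The integral of $\eta$ around the $n$th inner slit is $-2i(-1)^nA_n$, with $n$ increasing along the positively oriented boundary. These integrals sum to zero, so $\eta$ has a primitive.

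By Stokes' theorem, $\mathcal A(\rho)$ is the signed area enclosed by the image of the boundary under this primitive. The form takes opposite values on the two banks of a slit. Their images are therefore symmetric about the image of the tip, and may be replaced by one straight segment.

A closed polygon with the $2m$ sides $\sum_\phi s_\phi e^{in\phi}$, where the $\phi$ are distinct nonzero multiples of $\pi/m$ modulo $2\pi$, has signed area $\frac m2\sum|s_\phi|^2\cot(\phi/2)$. So the inner boundary contributes
$$\frac1{8m}\sum_{0<j<M,\ j\ne m}\tan\Big(\frac{\pi j\ell}{2m}\Big)|S_j|^2 .$$

The $\ell$ roots of $R(z)=a$ have sum $a$ and constant product, so the sum of $\chi z'$ over them is $1$. Hence the outer slits give the sides $\pm2i(\log\rho+S_0/4)$. The two large arcs give the sides $\mp\pi$. The errors decay like a power of $\rho$. This parallelogram is positively oriented and contributes $2\pi\log\rho+\frac\pi2\Re S_0+o(1)$. Comparison with \eqref{lower} finishes the proof.
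\end{proof}

\begin{lemma}\label{large}
No special weight satisfies $|t|^\varepsilon\le t_*^\varepsilon/3$.
\end{lemma}

\begin{proof}
Suppose that $t$ does. Put $\theta=(|t|/t_*)^{1/m}$, so that $\theta^M\le1/3$, and put $\kappa=2m^{3/2}/\ell$. The remainder $\mu$ in Stirling's formula for $\log\Gamma$ is convex, so
$$E_k|\beta|^k=\frac{\kappa\theta^k}k\,e^{2\mu(k\ell/2m)-\mu(k/m)-\mu(k)}\le\frac{\kappa\theta^k}k .$$
From $\Gamma(x+\frac12)^2\le x\Gamma(x)^2$ we get $E_k'|\beta|^k\le\sqrt m\,\theta^k/k$ for $k\ge1$, while $E_0'=\pi$. For odd $\ell$, the coefficient of $c$ in $S_m$ thus has modulus greater than $3$. So $c$ exists, and
$$|c|\le\frac{\kappa}{3m}\operatorname{artanh}\theta^m,\qquad|c|E_k'|\beta|^k\le\frac{\kappa\theta^{k+m}}{5k}\quad(k\ge1).$$
Each $S_j$ in Lemma \ref{area} is therefore bounded term by term by
$$\hat S_j=\kappa\sum_{k\ge1,\ k\equiv j}\frac{\theta^k}k+(\varepsilon-1)\frac\kappa5\sum_{k\ge1,\ k+m\equiv j}\frac{\theta^{k+m}}k .$$

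On the left side of Lemma \ref{area}, $|S_1|^2$ has weight $\omega=\cot(\pi/2m)$. The negative weights are $-\tan(\pi j/2m)$ with $0<j<m$. They belong to $S_j$ for even $j$ and, when $\ell$ is odd, to $S_{j+m}$ for odd $j$. Let $\hat T$ be the sum of the corresponding $\hat S^2$, with weights $\tan(\pi j/2m)$.

Discard the other positive terms, and use
$$|S_1|^2\ge E_1^2|\beta|^2+2E_1|\beta|^2\Re(S_1/\beta-E_1).$$
Move the last term to the right side. For $k\equiv0$, the coefficient of $\Re\beta^k$ there becomes $4\pi mE_k-2\omega E_1|\beta|^2E_{k+1}$. We have $\omega\le2m/\pi$, $E_1\le\pi$ and $|\beta|\le2$. After multiplication by $|\beta|^k$, this coefficient is thus a difference of two numbers in $[0,4\pi m\kappa\theta^k/k]$. The terms containing $c$ behave in the same way. Hence
\begin{equation}\label{final}
\omega E_1^2\,t_*^{2/m}\theta^2\le4\pi m\hat S_0+\hat T .
\end{equation}
For $m=5$ the same argument lets us replace the first term of $\hat S_0$ by the exact value $E_5|\beta|^5=t_*\theta^5/6$, and we do so.

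The right side of \eqref{final}, divided by $\theta^2$, increases with $\theta$. So it suffices to refute \eqref{final} at $\theta^M=1/3$. Let $\Lambda_m$ be its left side there. Rounding down, we have
$$\begin{array}{c|cccc}
m&4&5&6&7\\\hline
E_1&2.270&2.415&2.519&2.596\\
\Lambda_m&15.3&20.7&38.1&44.4
\end{array}$$
Logarithmic differentiation shows that $E_1$ and $t_*^{1/m}$ increase with $m$. Thus $\Lambda_m/m$ increases within each parity class.

For $m=4$ we find $\hat S_0<0.224$, $\hat S_2<1.35$, $\hat S_5<0.72$ and $\hat S_7<0.31$. The right side of \eqref{final} is less than $13.6$.

For $m=5$ we find $\hat S_0<0.292$, $\hat S_2<1.35$ and $\hat S_4<0.47$. The right side is less than $20.4$.

For larger $m$, put $x=j/m$ and $\lambda_m=\sum_{0<k<m}1/k$, and use $\tan(\pi j/2m)\le\pi j/(2m-2j)$. If $m\ge7$ is odd, then
$$\hat S_0=\frac\kappa m\log\frac32,\qquad\hat S_j\le\frac\kappa j3^{-x}(1+0.41x)\le\frac\kappa j .$$
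The right side is at most $10.2\sqrt m+2\pi\lambda_m$, which is less than $42.4$ at $m=7$. If $m\ge6$ is even, then $\hat S_0<0.28\kappa/m$ and
$$\hat S_j\le\frac\kappa j3^{-x/2}(1+0.28x)\le\frac\kappa j,\qquad\hat S_{j+m}\le\frac\kappa j3^{-x/2}(0.12+0.69x)\le\frac\kappa{2j}.$$
The right side is at most $7.1\sqrt m+\frac52\pi\lambda_m$, which is less than $35.4$ at $m=6$. Both bounds decrease after division by $m$. So \eqref{final} fails for every $m\ge4$.
\end{proof}

\section{Length four and an elliptic curve}\label{sec:four}

\begin{proposition}\label{four}
For $\ell=4$, a special weight equals $-1$ or $-2$.
\end{proposition}

\begin{proof}
Let $b^3=t$. The functions $X=-bw/z$ and $Y=tw/z^3$ identify the quotient of $C$ by $(z,w)\mapsto(-z,-w)$ with
$$\mathcal E:\quad Y^2+Y=g(X),\qquad g(X)=X^3+bX^2 .$$
They send $\infty_+$ to $Q=(0,0)$ and $\infty_-$ to $-2Q=(-b,0)$. For even $N$ the function $\varphi$ descends to $\mathcal E$, so $Q$ has finite order $n_0$. The values $W_n$ of the division polynomials at $Q$ begin, from $n=1$,
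$$1,\quad1,\quad b,\quad-1,\quad-(t+1),\quad-b(t+2).$$

{\bf Step 1:} {\sc A complex bound.}
Let $u$ be the coordinate on the universal cover with $du=dX/(2Y+1)$, and let $q$ represent $Q$. Multiply the Weierstrass function $\sigma$ by a factor $e^{cu^2}$ so that $\sigma(u+n_0q)=\pm\sigma(u)$. We still have $W_n=\pm\sigma(nq)/\sigma(q)^{n^2}$.

By Legendre's relation, the multipliers of $\sigma(u-q)/\sigma(u+2q)$ are roots of unity. The bar involution $u\mapsto-q-u$ inverts this function. So one of its powers is, up to sign, a power of $\varphi$. At $Q$ we have $u-q\sim X\sim-bz^{-2}$. Comparing leading terms shows that $\sigma(3q)/b=\pm\sigma(q)^9$ is a root of unity. Consequently, up to roots of unity, $W_n$ depends only on the point $nQ$.

Choose $n$ with $|W_n|$ maximal in Ward's identity \cite{Ward}
$$W_{n+2}W_{n-2}W_4^2-W_{n+4}W_{n-4}W_2^2=W_6W_2W_n^2 .$$
This gives $|t|^{1/3}|t+2|\le2$, whence
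\begin{equation}\label{three}
|t+2|\le3\quad\text{for every conjugate of }t .
\end{equation}

{\bf Step 2:} {\sc Doubling at a place above $2$.}
Fix any such place, with valuation ring $\mathcal O$. The curve $\mathcal E$ has good supersingular reduction. In its formal group, $[2](T)=2T-2bT^3-7T^4+\cdots$. So a point of order $2^K$ has a parameter of valuation $1/(3\cdot4^{K-1})$. Adding such a point changes the $X$-coordinate of an integral point by an amount of exactly this valuation, because $2Y+1$ is a unit.

For $P=nQ\ne O$, let $\lambda(P)$ be the $2$-adic logarithm of $W_n^2$. By Step 1 it is well defined, and $\lambda(Q)=0$. With $X=X(P)$, the duplication formulas give
$$X(2P)=\frac{X^4-2X-b}{1+4g(X)},\qquad\lambda(2P)=4\lambda(P)+\log(1+4g(X)).$$
Thus $\lambda\in4\mathcal O$ at all points $2^kQ$. The same holds at the nonzero multiples of $Q$ of odd order, since doubling permutes them.

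\medskip
{\bf Step 3:} {\sc Odd order.}
If $n_0$ is odd, take the multiple $P$ of $Q$ with $2P=Q$. Then $g(X)\in4\mathcal O$ and $b=X^4-2X$, so $g(X)=X^3(X^3-1)$.

If $v(X)>0$, then $P$ reduces to $\pm Q$. As both have odd order, $P=\pm Q$. This forces $3Q=O$ and $b=0$, which is excluded. Hence $X^3\equiv1\pmod4$, and
$$t=X^3(X^3-2)^3\equiv-1\pmod8 .$$
This holds at every place above $2$, so $(t+1)/8$ is an algebraic integer. By \eqref{three} all its conjugates have modulus less than $1$. Thus $t=-1$.

\medskip
{\bf Step 4:} {\sc Even order.}
Otherwise write $Q=Q_0+Q_1$, where $Q_0\ne O$ has odd order and $Q_1$ has order $2^K$, $K\ge1$. The points $P=2^{K-1}Q$ and $P_0=2^{K-1}Q_0$ have the same double. Write $X(P_0)=X_0$ and $X(P)=X_0+\epsilon$, so that $v(\epsilon)=1/3$. By Step 2,
$$g(X_0+\epsilon)-g(X_0)=\epsilon\,\big(3X_0^2+3X_0\epsilon+\epsilon^2+2bX_0+b\epsilon\big)\in4\mathcal O .$$
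This forces $v(X_0)\ge1/6$. So $P_0$ reduces to $\pm Q_0$, and therefore equals $\pm Q_0$. It follows that $v(X_0)=1/(3\cdot4^{K-1})$, so $K=1$ and $P=Q$.

Now $X_0^2(X_0+b)\in4\mathcal O$ gives $v(X_0+b)\ge4/3$, and $X(2P_0)=-b$ gives $X_0^3\equiv2\pmod4$. Hence $t\equiv-X_0^3\equiv-2\pmod4$. As before, \eqref{three} shows that the algebraic integer $(t+2)/4$ is zero.
\end{proof}

\section{Length three and reduction modulo nine}\label{sec:three}

\begin{proposition}\label{lengththree}
For $\ell=3$, a special weight equals $1$ or $-1$.
\end{proposition}

\begin{proof}
Put $s=t^2$ and fix a valuation $v$ above $3$. Let $k=\overline{\mathbb F}_3$, and let $W$ be its ring of Witt vectors. In equations over $k$, the letter $t$ stands for its residue.

\medskip
{\bf Step 1:} {\sc The weight is a $3$-adic unit.}
Otherwise, by Lemma \ref{series}, $s$ is a common zero of positive valuation of
$$\sum_{r\ge0}\frac{(3r+1)!^2}{(2r+1)!\,(4r+2)!}s^r\qquad\text{and}\qquad\sum_{r\ge1}\frac{(3r-1)!^2}{(2r)!\,(4r-1)!}s^r .$$
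Consider Legendre's formula for the first series. If $3^{i-1}\mid2r+1$, the power $3^i$ contributes $-1$ when $3^i\mid2r+1$, and $0$ otherwise. So the valuation first reaches $-j$ at $2r+1=3^j$. The Newton polygon gives $v(s)=3^{-j}$ for some $j\ge0$.

In the second series the valuation is $-j-1$ at $r=3^j$. For $r<3^j$ it is at least $-j$, since $3^j$ contributes $0$ whenever $3^{j+1}$ contributes $-1$. So $v(s)=\frac12\cdot3^{-j'}$ for some $j'\ge0$, a contradiction.

Thus $C$ has good reduction, with $\Delta=z^6-z^4+tz^3+t^2$ over $k$.

\medskip
{\bf Step 2:} {\sc Varying the weight.}
Let $G$ be the generalized Jacobian of $C$ with modulus $0_++0_-$. Weil reciprocity for $\varphi$ and $\varphi/w^N$ shows that $\varphi(0_+)/\varphi(0_-)$ is a root of unity. So $\delta$ has finite order in $G$.

Let $N_0$ be its order in $G(k)$. Let $\varphi_0$ be the function over $k$ with divisor $N_0\delta$ and $\varphi_0(0_\pm)=1$. By minimality it is not a cube, so
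$$d\varphi_0/\varphi_0=q\,dz/y\ne0,\qquad q=q_2z^2+q_1z+q_0 .$$
This form is fixed by the Cartier operator. Reading the coefficients of $z^8$, $z^5$ and $z^2$ in $q\Delta$, we get
\begin{equation}\label{cartier}
q_2^3=q_2,\qquad q_1^3+q_1=tq_2,\qquad q_0^3=t^2q_2 .
\end{equation}
In particular $q_1\ne0$.

Write $t=t_0+T$, where $t_0\in W$ is the Teichm\"uller lift of the residue of $t$, and let $T$ vary. Then $N_0\delta$ is a point $x(T)$ of the formal group of $G$ over $W[[T]]$. Its coordinates at $T=0$ are divisible by $3$. Let $\xi$ be the reduction of $x'(0)$. It lies in $H^1(C_k,\mathcal O(-0_+-0_-))$, and we write $\xi_j$ for its pairing with $z^jdz/y$, $j=0,1,-1$.

The deformation is trivial away from the branch points $\alpha(t)$ when $z$ is kept fixed. So $\xi$ is represented by the polar parts of $\alpha'(t)\,\partial_z\log\varphi_0$ at these points. Up to a common nonzero factor,
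$$\xi_j=\sum_\alpha\frac{\alpha^jq(\alpha)\,\alpha'(t)}{\Delta'(\alpha)} .$$
Over $k$ the branch points satisfy $\alpha^3-a\alpha^2=t$ with $a=\pm1$, and $\alpha'/\Delta'(\alpha)=-a\alpha^{-4}$. For fixed $a$, the sums of $\alpha^{-1},\dots,\alpha^{-5}$ are $0,\ a/t,\ 0,\ 2/t^2,\ a/t^2$. Hence, up to a nonzero factor,
$$(\xi_0,\xi_1,\xi_{-1})=(q_2,\ q_1,\ q_0/t).$$

Frobenius on these vectors is dual to the Cartier operator, and is given by
$$\mathsf F\xi=(0,\ -\xi_1^3,\ \xi_1^3+t\xi_0^3+t^2\xi_{-1}^3).$$
The same matrix serves modulo $3$ for all $T$, and in the formal group
$$[3](x)=3x+\mathsf Fx+3\,O(x^2)+O(x^6).$$

{\bf Step 3:} {\sc The weight lies in $W$ and is determined by its residue.}
At our weight, $x=x(T)$ is a torsion point. Let $v(x)$ be the least valuation of its coordinates. A nonzero torsion point has $v(x)\le1/2$.

Suppose $v(T)<1$. Then $v(x)=v(T)$, and $x$ has leading direction $\xi$. While the valuation is less than $1/2$, multiplication by $3$ triples it and applies $\mathsf F$ to the direction, because $\xi_1\ne0$. So $v(T)=1/(2\cdot3^j)$ for some $j\ge0$. Then $[3^{j+1}]x=0$, which forces $\mathsf F^{j+1}\xi$ to be parallel to $\mathsf F^j\xi$.

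If $q_2=0$, then $\xi=(0,q_1,0)$ is not parallel to $\mathsf F\xi$. Since $\mathsf F$ is bijective on the plane $\xi_0=0$, this is a contradiction.

If $q_2\ne0$, divide the formal group by its maximal multiplicative subgroup, whose tangent plane over $k$ is $\xi_0=0$. The quotient has dimension $1$ and height $2$. Its Hasse invariant vanishes modulo $3$, since the matrix of $\mathsf F$ is singular modulo $3$ and is invertible on the subgroup. So its multiplication by $3$ is, modulo $3$, a series in the ninth power of the parameter. Its nonzero torsion points therefore have valuations $1/(8\cdot9^i)$. But the image of $x$ has valuation $1/(2\cdot3^j)$, again a contradiction.

Thus $v(T)\ge1$, and so $x(T)=0$. One coordinate of $x(T)$ has a unit linear coefficient. It has just one zero of positive valuation, which lies in $3W$. This proves the claim.

\medskip
{\bf Step 4:} {\sc A congruence modulo nine.}
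As $x=0$, the function $\varphi_0$ lifts to a unit on the affine curve over $W$, still written $\varphi_0$. It has $\varphi_0\bar\varphi_0=1$ and $\varphi_0(0_\pm)=1$. By \eqref{special}, its leading coefficient at $\infty_+$ is a root of unity in $W$.

Away from the branch points, let $\Phi$ be the lift of Frobenius with $\Phi(z)=z^3$. For a unit $u$ put
$$\Theta(u)=\frac13\Big(\frac{\Phi(u)}{u^3}-1\Big)\bmod3 .$$
We have $\Phi(y)\equiv y^3+3K(z)/y^3\pmod9$ for some polynomial $K$. Suppose $u=A_1(z)+A_2(z)y$ and $u\bar u=1$. Then $y^3\Theta(u)$ is a function of $z$, regular at each branch point, with value there
\begin{equation}\label{value}
K\,(A_2/u)^3=K\,\big(du/(u\,dy)\big)^3 .
\end{equation}

In particular $B=y^3\Theta(\varphi_0)$ is a polynomial. The normalizations of $\varphi_0$ give $B(0)=0$ and $\deg B\le8$, and differentiation gives $B'=z^2q^3-q\Delta$. Integrating and reducing modulo $\Delta$, we obtain constants $b_1,b_2$ with
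$$B\equiv q_2z^7+q_0z^5+b_1z^6+b_2z^3\pmod\Delta .$$

Put $Z=z^3$ and $c=(t^3-\Phi(t))/3$. Applying $\Phi$ to \eqref{curve} gives
$$y^3\Theta(w)=-Z^2\,(cZ^{-2}-t^2Z^{-1}+t+R).$$
At a branch point $R=a=\pm1$, $az^2=Z-t$ and $y\,dw/(w\,dz)=-az$. Comparing \eqref{value} for $\varphi_0$ and for $w$ yields
$$a\,(q_2z^4+q_0z^2+b_1Z+b_2)=(q_2Z^2+q_1^3Z+q_0^3)(cZ^{-2}-t^2Z^{-1}+t+a).$$

For each $a$ this holds at the three distinct roots of $Z^3-aZ^2=t^3$. Reduce both sides to the basis $Z,1,Z^{-1}$, using
$$z^2=a(Z-t),\qquad Z^2=aZ+t^3Z^{-1},\qquad Z^{-2}=(Z-a)/t^3 .$$
The coefficients of $Z^{-1}$ give $q_2t^4+q_1^3c=q_0^3t^2$. By \eqref{cartier} this means $c=0$ in $k$, that is, $t\equiv t_0\pmod9$. The coefficients of $Z$, averaged over $a=\pm1$, then give
$$q_0=tq_1^3-t^2q_2=-tq_1 .$$
So $q_0\ne0$, hence $q_2\ne0$, and after a change of sign $q_2=1$. Now \eqref{cartier} gives $q_1^3=-1/t$ and $q_1=t+1/t$. Thus $t^6+t^2+1=0$ in $k$, or
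$$(s-1)(s^2+s-1)=0\quad\text{in }k .$$

{\bf Step 5:} {\sc Removing the second factor.}
The weights $\pm1$ are special, by \cite{SX} and Lemma \ref{finite}. Suppose $t\ne\pm1$. By Step 3, no conjugate of $t$ reduces to $\pm1$. So every conjugate of $s$ reduces to a root of $X^2+X-1$, a primitive eighth root of unity in $\mathbb F_9$.

Since $-t$ is special along with $t$, Step 3 shows that distinct conjugates of $s$ have distinct residues. Hence $s$ is quadratic. By Step 4 its conjugates are congruent modulo $9$ to roots of unity, so its minimal polynomial is congruent to $X^2+4X-1$ modulo $9$. The value of this polynomial at $1$ cannot be $\pm1$. By Lemma \ref{order}(b), $7$ divides the order of $\delta$ in the Jacobian of $C$. As $t\in W$, this is also the order of the reduction of $\delta$.

Over $k$, put $z=t\zeta$ and $g=t^{-2}$, so that $g^2=g+1$. Then $\Delta/t^6=\zeta^6-g\zeta^4+g\zeta^3+g^2$. The polynomials
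\begin{align*}
P_1&=\zeta^8-g^2\zeta^7-g\zeta^6-g\zeta^5-g^2\zeta^4+\zeta^3+g\zeta+g,\\
P_2&=\zeta^5-g^2\zeta^4+g\zeta^3+g^3\zeta^2-g^3\zeta+1
\end{align*}
satisfy $P_1^2-P_2^2\Delta/t^6=-\zeta$. Dividing $P_1-P_2y/t^3$ by its conjugate gives $15\delta\pm\delta_0\sim0$. Since $\delta\sim-2\delta_0$ by \eqref{divw}, the order of $\delta$ divides $29$ or $31$. It is not divisible by $7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Clearly (i) implies (ii). By \cite{SX} and Proposition \ref{periods}, (iii) implies (i). If (ii) holds, then $t$ is special by Lemma \ref{finite}. Lemmas \ref{small} and \ref{large} exclude $\ell\ge5$, and Propositions \ref{four} and \ref{lengththree} leave only the four pairs in (iii).
\end{proof}

\end{document}
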